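\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main-theorem}{Theorem}
\newtheorem{main-corollary}[main-theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathsf{T}}

\title[Data-driven prediction for interacting spins]{The initial-to-final-state inverse problem\\ for interacting quantum spin systems}
\author{Claude}
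\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the initial and final states of an infinite, interacting quantum system determine its motion at the intermediate times. The system consists of spins $1/2$ on $\Z^d$, with unknown invertible nearest-neighbour couplings, in an unknown time-dependent magnetic field. The couplings may be disordered if $d=1$; if $d\geq2$ they satisfy a condition that includes translation invariance. We prove that the evolution over one interval $[0,T]$ determines the couplings, and determines the field up to the symmetries of the couplings. The time $T$ is arbitrary, and the field is only bounded and measurable, with no decay or smallness. We also find the sharp Hardy-type condition on the difference of two evolutions under which uniqueness persists. Both results rest on a two-sided estimate for the tail in the Lieb--Robinson bound, which holds for every $T$ and every bounded field.
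\end{abstract}

\maketitle

\section{Introduction}
Consider a spin $1/2$ at each site $x\in\Z^d$, with Pauli matrices $\sigma_x=(\sigma_x^1,\sigma_x^2,\sigma_x^3)$. A \emph{bond} is a pair $b=(x,y)$ with $y=x+e_k$. If the spins interact along the bonds and are exposed to a magnetic field $B$, the Hamiltonian is
\begin{equation}\label{def:H}
H(t)=\sum_b h_b+\sum_x B_x(t)\cdot\sigma_x,\qquad h_{(x,y)}=\tfrac12\,\sigma_y\cdot J_{(x,y)}\sigma_x ,
\end{equation}
where the \emph{couplings} $J_b$ are real $3\times3$ matrices. The density $X$ of a state, relative to the normalized trace, evolves according to
\[ \partial_tX=-i[H(t),X]. \]
Let $\mathcal H$ be the real Hilbert space obtained by completing the self-adjoint local observables in the normalized Hilbert--Schmidt norm. The finite products of Pauli matrices form an orthonormal basis of $\mathcal H$. For bounded $J$ and $B$, the equation is solved by orthogonal propagators $\U(t,s)$ on $\mathcal H$; see \cite{LR,NSY}. We write $\U_t=\U(t,0)$ and call $\U_T$ the \emph{initial-to-final-state map}.

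The \emph{data-driven prediction problem}, formulated by Caro and Ruiz \cite{CR}, asks for $\U_t$, $0<t<T$, when $\U_T$ is known and the Hamiltonian is not. They proved uniqueness for $-\Delta+V(t,x)$ in dimension at least two, with $V$ decaying super-exponentially. They asked whether the decay can be weakened, whether equality of the data can be replaced by a condition in the spirit of Hardy's uncertainty principle, and what can be predicted from finitely many data. Later work treats unbounded potentials with the same decay \cite{CR2}, time-independent potentials \cite{CCPZ,CCPZ2}, and stability \cite{CZ}. These papers perturb explicit solutions of the free equation. For \eqref{def:H} there are infinitely many particles, and in general no explicit dynamics is available even when $B=0$. We solve the uniqueness problem, and answer the three questions, in this many-body setting.

We need some notation. Let $\ell_b=-i[h_b,\centerdot]$. If $y=x+Ne_k$ with $N\geq0$, and $b_1,\dots,b_N$ are the consecutive bonds from $x$ to $y$, set
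\[ m(x,y)=\|\ell_{b_N}\cdots\ell_{b_1}\sigma^3_x\|,\qquad \mu(x,y)=m(x,y)\,\frac{T^N}{N!}. \]
These numbers do not depend on the field. For the Heisenberg model $J_b=\Id$ one has $\mu(x,y)=(\sqrt2\,T)^N/N!$.

\begin{definition}
The Hamiltonian \eqref{def:H} is \emph{admissible}, with constant $K$, if the functions $B_x:(0,T)\to\R^3$ are measurable, $|B_x(t)|$, $|J_b|$ and $|J_b^{-1}|$ are at most $K$, and
\begin{equation}\label{cond:balance}
m(x,x+Ne_k)\leq K\,m(x',x'+Ne_k)\qquad\text{for all $N$ and $k$, whenever } x_k=x_k'.
\end{equation}
\end{definition}

Condition \eqref{cond:balance} is void for $d=1$. For $d\geq2$ it holds for translation-invariant couplings. More generally, it holds if $J_{(x,x+e_k)}$ depends only on $k$ and $x_k$, except on finitely many bonds.

A family of rotations $R_x\in\mathrm{SO}(3)$ defines an automorphism $\mathcal R$ by $u\cdot\sigma_x\mapsto(R_xu)\cdot\sigma_x$. We call $\mathcal R$ a \emph{symmetry} of the couplings if $R_yJ_{(x,y)}R_x^\T=J_{(x,y)}$ for every bond. A \emph{path of symmetries} is a family of symmetries $\mathcal R(t)$, $t\in[0,T]$, with $R_x(t)$ Lipschitz in $t$, uniformly in $x$.

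\begin{main-theorem}\label{th:uniqueness}\sl
Let $d\geq1$ and $T>0$, and let $H_1$ and $H_2$ be admissible. If $\U^1_T=\U^2_T$, then $J^1=J^2$, and there is a path of symmetries with $\mathcal R(0)=\mathcal R(T)=\Id$ such that
\[ \U^1_t=\mathcal R(t)\,\U^2_t\qquad\forall t\in[0,T]. \]
If one of the matrices $J^1_b$ has three distinct singular values, then $H_1(t)=H_2(t)$ for almost every $t$.
\end{main-theorem}

The ambiguity cannot be removed, since $\mathcal R(t)\U_t^2$ is always the evolution of an admissible Hamiltonian. For the Heisenberg model it is a rigid rotation of all the spins. It is essential that the lattice is infinite, for otherwise $\U_T$ lies in a finite-dimensional group. Some non-degeneracy is needed for the same reason: with the Ising couplings $J_b=\mathrm{diag}(0,0,1)$, the fields supported at one site produce only a finite-dimensional family of maps $\U_T$.

The information about intermediate times is found far outside the light cone. Let $P_y$ be the orthogonal projection of $\mathcal H$ onto the span of the Pauli products that contain a factor at $y$. Since $8\|P_yX\|^2=\sum_a\|i[\sigma_y^a,X]\|^2$, the next theorem is a Lieb--Robinson bound together with a matching lower bound.

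\begin{main-theorem}\label{th:tail}\sl
Let $H$ be admissible with constant $K$. There exist positive constants $c$, $C$ and $N_0$, depending only on $d$, $K$ and $T$, such that
\[ c\,\mu(x,y)\leq\|P_y\,\U_T\sigma^3_x\|\leq C\mu(x,y) \]
whenever $y=x+Ne_k$ with $N\geq N_0$.
\end{main-theorem}

Thus the first non-vanishing order of perturbation theory gives the size of the tail at every fixed time. In particular, no bounded field makes $\U_T$ equal to the identity or to a local circuit of finite depth. Nor can a map $\U_T$ be reproduced exactly in a shorter time with the same couplings and another bounded field.

The scale $\mu$ is also the threshold in the Hardy-type version of Theorem \ref{th:uniqueness}. This version uses only the initial states $1+\sigma_x^3$, in which a single spin is polarized.

\begin{main-theorem}\label{th:Hardy}\sl
Let $H_1$ and $H_2$ be admissible. Assume that, for pairs $y=x+Ne_k$,
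\begin{equation}\label{cond:Hardy}
\|P_y(\U_T^1-\U_T^2)\sigma_x^3\|=o\big(\mu_1(x,y)\big)\qquad\text{as } N\to\infty ,
\end{equation}
uniformly in $x$ and $k$. Then $J^1=J^2$, and there is a path of symmetries with $\mathcal R(T)=\Id$ such that $\U^1(t,T)=\mathcal R(t)\,\U^2(t,T)$ for all $t\in[0,T]$. If some $J^1_b$ has three distinct singular values, then $H_1(t)=H_2(t)$ for almost every $t$.
\end{main-theorem}

One cannot replace $o$ by $O$. Indeed, by Theorem \ref{th:tail} that weaker condition holds for any two bounded fields when $J^1=J^2$.

Finally, any Hamiltonian that fits enough data makes good predictions.

\begin{main-corollary}\label{cor:finite}\sl
Fix $K$ and a bond $b_0$. Let $\mathcal K$ be the set of admissible Hamiltonians with constant $K$ such that the singular values of $J_{b_0}$ are at least $1/K$ apart. For every local observable $X$ and every $\varepsilon>0$ there exist a finite set $F\subset\Z^d$ and $\delta>0$ such that, for $H_1,H_2\in\mathcal K$,
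\[ \max_{x\in F}\|(\U^1_T-\U^2_T)\sigma_x^3\|\leq\delta\ \Rightarrow\ \sup_{t\in[0,T]}\|(\U^1_t-\U^2_t)X\|\leq\varepsilon. \]
\end{main-corollary}

The recovery of many-body Hamiltonians has been studied extensively in quantum information. Efficient algorithms for time-independent Hamiltonians are given in \cite{HTFS,BLMT}. Time-dependent Hamiltonians are learned in \cite{FMRW} from measurements at intermediate times. The closest work that we know is \cite{CCH}, where random time-independent local Hamiltonians are recovered, up to scale, from the evolution at one typical long time. We are not aware of an earlier result that determines a time-dependent interacting Hamiltonian from a single time, nor of an earlier lower bound as in Theorem \ref{th:tail} for interacting systems. For a single particle on a lattice, a Hardy principle with a factorial threshold is proved in \cite{JLMP}.

Our results concern uniqueness. The tails are factorially small, and we make no claim of efficiency. Time-dependent couplings, and disordered couplings for $d\geq2$, are not covered.

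Let us describe the proof. Following Chen and Lucas \cite{CL}, we expand $P_y\U_T\sigma^3_x$ over self-avoiding paths from $x$ to $y$, each integrated over the times at which its bonds are crossed. We show that the straight path dominates. Along it, a front travels at speed about $N/T$ and leaves behind a nested commutator of the $h_b$, which we call a \emph{string}. Hence the tail, seen near a site that the front passes at time $t$, is a string evolved from $t$ to $T$. Choosing $x$ and $y$ gives any site and any $t$. The string determines the couplings in the frame that rotates with the field, and Gronwall's inequality then gives uniqueness.

The main difficulty is to exclude cancellation in the integral over the crossing times. Hambly and Lyons \cite{HL} met this difficulty for the signature of a curve, and we borrow their idea of comparing two independent samples of the times. Here the string is deformed by the many-body dynamics while it is being created. We control this effect by treating the string as a matrix product state \cite{FNW} and using its exponential clustering. Such strings also appear in the study of local conserved quantities \cite{Sh}.

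\subsection{Contents}
Section \ref{sec:strings} constructs the special solutions. The lower bound for their average is proved in Section \ref{sec:lower}. Section \ref{sec:map} relates them to the initial-to-final-state map and proves Theorem \ref{th:tail}. Section \ref{sec:uniqueness} proves the remaining results.

\section{String solutions}\label{sec:strings}
We regard $\mathcal H$ as the tensor product over the sites of $\R1\oplus\R^3$. Linear operators on $\mathcal H$ are called \emph{maps}, and a map is \emph{supported} in a set if it acts only on the corresponding factors. We say that $X$ is \emph{trivial at} $z$ if $P_zX=0$.

The generator $L(t)=-i[H(t),\centerdot]$ is a sum of \emph{terms}, one for each bond and each site. Every term is bounded and skew-symmetric, and it annihilates the vectors that are trivial on its support. We write $L^\Omega$ for the sum of the terms supported in $\Omega$, and $\U^\Omega$ for its propagator.

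After complexification, $iL$ is itself a bounded nearest-neighbour Hamiltonian. The Lieb--Robinson bound \cite{LR,NSY} therefore gives
\begin{equation}\label{in:LR}
\big\|[\U^\Omega(t,s)Z\,\U^\Omega(s,t),W]\big\|\lesssim|\supp Z|\,|\supp W|\,e^{-\dist(\supp Z,\supp W)}\|Z\|\|W\|
\end{equation}
for finitely supported maps $Z$ and $W$, all $\Omega$, and $s,t\in[0,T]$. Measurable fields are covered by approximation in $L^1(0,T)$.

Implicit constants, and the rates in $o(1)$ as $N\to\infty$, depend only on $d$, $K$ and $T$ unless we say otherwise. We write $O_*(a)$ for $O(a\log^CN)$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$.

Up to the end of Section \ref{sec:map} we take $x=0$ and $y=Ne_1$. We write $x_j=je_1$, and call $z_1$ the \emph{layer} of the site $z$. We work in a finite box $\Lambda\supset[-2N,2N]^d$. All estimates are uniform in $\Lambda$, so those that concern $\U$ pass to the limit $\Lambda\nearrow\Z^d$.

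\subsection{The strings}
Let $E(v)$ be the matrix of $u\mapsto u\times v$, and let $E_c=E(e_c)$ for $c\in\{1,2,3\}$. The commutation relations give
\begin{equation}\label{id:step}
\ell_{(z,z')}(u\cdot\sigma_z)=\sum_c\sigma_z^c\;(J_{(z,z')}E_cu)\cdot\sigma_{z'}.
\end{equation}
Write $J_j$ and $\ell_j$ for the coupling and the term of the bond $(x_{j-1},x_j)$. The \emph{string} is
\[ \Xi=\ell_N\cdots\ell_1\sigma_0^3=\sum_{c_0,\dots,c_{N-1}}\sigma^{c_0}_{x_0}\cdots\sigma^{c_{N-1}}_{x_{N-1}}\;(J_NE_{c_{N-1}}\cdots J_1E_{c_0}e_3)\cdot\sigma_{x_N}. \]
The invertibility of the couplings enters through the following fact.

\begin{lemma}\label{lem:basis}\sl
If $|J|,|J^{-1}|\leq K$, the nine matrices $E_{c'}JE_c$ form a basis of $\R^{3\times3}$, whose condition number is bounded in terms of $K$.
\end{lemma}

\begin{proof}
We have $E(v)J=(\det J)(J^{-1})^{\T}E(J^{-1}v)$ and $E(v)E(w)=wv^\T-(v\cdot w)\Id$. Since $Q\mapsto Q-(\tr Q)\Id$ is invertible, the nine matrices span $\R^{3\times3}$. The uniformity follows by compactness.
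\end{proof}

For a site $z$ with $z_1\leq N$, let $u\cdot\rho_zu$ be the squared norm of the string that starts from $u\cdot\sigma_z$ and runs in the direction $e_1$ up to the layer $N$. For $z_1>N$ set $\rho_z=\Id$. Let $m_z=(e_3\cdot\rho_ze_3)^{1/2}$, so that $m_x=m(x,y)$ and $m_y=1$. By \eqref{id:step},
\begin{equation}\label{id:rho}
\rho_z=\sum_cE_c^\T J^\T\rho_{z+e_1}JE_c,\qquad J=J_{(z,z+e_1)},\quad z_1<N.
\end{equation}
Applying this twice and using Lemma \ref{lem:basis}, we obtain
\begin{equation}\label{in:rho}
\rho_z\eqsim m_z^2\,\Id,\qquad m_z\eqsim m_{z'}\quad\text{if }|z-z'|=1.
\end{equation}
For neighbours in the same layer, the second relation is \eqref{cond:balance}. This is the only use of that condition. The first relation and \eqref{id:rho} also show that changing finitely many couplings changes $m$ by a bounded factor, which justifies the examples in the introduction.

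For an interval $I=\{x_a,\dots,x_{a'}\}$ with $0\leq a<a'<N$, put
\[ A_I(c)=E_{c_{a'}}J_{a'}\cdots J_{a+1}E_{c_a},\qquad \psi_Q=\sum_c\tr\big(QA_I(c)\big)\,\sigma_{x_a}^{c_a}\cdots\sigma_{x_{a'}}^{c_{a'}}. \]
Let $\Pi_I=\Pi_I[J]$ be the map, supported in $I$, that projects orthogonally onto $\{\psi_Q:Q\in\R^{3\times3}\}$. It depends only on the couplings inside $I$, and $\Pi_I\Xi=\Xi$.

\subsection{The construction of the solutions}
Let $\gamma=(y_0,\dots,y_M)$ be a self-avoiding path in $\Lambda$ from $x$ to $y$. Let $\ell^\gamma_n$ be the term of the bond joining $y_{n-1}$ and $y_n$, and set
\[ \Lambda_n=\Lambda\setminus\{y_{n+1},\dots,y_M\},\qquad L_n=L^{\Lambda_n},\qquad -1\leq n\leq M. \]
Given times $0=s_0<s_1<\dots<s_M<s_{M+1}=T$, put $n(t)=n$ for $s_n\leq t<s_{n+1}$. The \emph{string solution} $\Psi=\Psi^\gamma(s)$ is defined by
\[ \Psi_0=\sigma^3_0,\qquad \partial_t\Psi=L_{n(t)}\Psi\ \text{ between the jumps},\qquad \Psi_{s_n}=\frac{m_{y_n}}{m_{y_{n-1}}}\,\ell_n^\gamma\Psi_{s_n-}\quad(1\leq n\leq M). \]
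It is trivial at the sites of $\gamma$ that have not yet been visited. Let $\V^\gamma(t,t_0)$ be the propagator of this evolution, acting on the vectors that are trivial outside $\Lambda_{n(t_0)}$.

\begin{lemma}\label{lem:bounded}\sl
We have $\|\V^\gamma(t,t_0)\|\leq C^{1+M-N}$ for $0\leq t_0\leq t\leq T$.
\end{lemma}

\begin{proof}
While $n(t)=n$, use the norm obtained by applying $1\oplus m_{y_n}^{-1}\rho_{y_n}^{1/2}$ at the site $y_n$. By \eqref{in:rho} it is equivalent to the usual norm. Only the terms that touch $y_n$ fail to be skew-symmetric for it, so it grows at a bounded rate between the jumps. By \eqref{id:rho}, a jump in the direction $e_1$ from a layer below $N$ is a contraction for these norms. There are at most $M-N$ other jumps, and each is bounded by \eqref{in:rho}.
\end{proof}

We record two consequences, with constants that depend on $M-N$. If $\supp Z$ avoids $\{y_n:n\geq n(t_0)\}$, then $Z$ commutes with the later jumps. Duhamel's formula gives
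\begin{equation}\label{id:Duhamel}
Z\Psi_t-\V^\gamma(t,t_0)Z\Psi_{t_0}=\int_{t_0}^t\V^\gamma(t,\tau)[Z,L_{n(\tau)}]\Psi_\tau\,\dd\tau=O\big(|\supp Z|\,\|Z\|\,(t-t_0)\big).
\end{equation}
Take $Z=P_z$ with $z\notin\gamma$, and $t_0=0$. The integrand is bounded by $C\sum\|P_{z'}\Psi_\tau\|$, where $z'$ runs over $z$ and its neighbours in $\Lambda_{n(\tau)}$. Iterating, we get
\begin{equation}\label{in:vacuum}
\|P_z\Psi_t\|\lesssim C^r/r!\qquad\text{if }\dist\big(z,\{y_0,\dots,y_{n(t)}\}\big)\geq r.
\end{equation}

We give $s$ the uniform probability on the simplex, with expectation $\E$. Thus the $s_j$ are the order statistics of $M$ independent uniform points in $(0,T)$. Set
\[ g=N^{-1}\log^2N,\qquad \Delta(s)=N^{1/2}\max_{1\leq j\leq M}|s_j-jT/M|. \]
We call $s$ \emph{typical} if $s_{j+1}-s_j\leq g$ for $0\leq j\leq M$ and $\Delta(s)\leq(\log N)^{1/4}$. Some gap exceeds $g$ with probability at most $(M+1)(1-g/T)^M$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW} gives
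\begin{equation}\label{in:DKW}
\mathbb P(\Delta>\lambda)\lesssim e^{-2\lambda^2/T^2}.
\end{equation}
Hence, for fixed $M-N$, the times are typical with probability $1-o(1)$.

\subsection{The moving front}
Now let $\gamma$ be the straight path, $y_n=x_n$. In this case the jumps can be removed. We start from the complete string, and switch on the dynamics behind the front $x_{n(t)}$. Let $D_n=L_n-L_{n-1}$. This is a bounded skew-symmetric map, supported within distance $1$ of $x_n$.

\begin{lemma}\label{lem:front}\sl
There are uniformly bounded maps $Y_n(t)$, independent of $s$ and supported within distance $1$ of $x_n$, such that the solution $\Phi=\Phi(s)$ of
\begin{equation}\label{eq:front}
\partial_t\Phi=\mathcal G(t)\Phi,\qquad \mathcal G=L_{n(t)-1}+Y_{n(t)},\qquad\Phi_0=\Xi/\|\Xi\|,
\end{equation}
satisfies $\|\Phi_T-\Psi_T\|+\|\Phi_T-P_y\Psi_T\|\lesssim g$ for typical $s$. For $n\leq N-2$ the map $Y_n$ does not depend on $N$.
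\end{lemma}

\begin{proof}
Let $F_n=m_{x_n}^{-1}\ell_N\cdots\ell_{n+1}$, acting on the vectors that are trivial outside $\Lambda_n$. It is bounded by \eqref{in:rho}, and it commutes with $L_{n-1}$. The function $\tilde\Phi_t=F_{n(t)}\Psi_t$ is continuous, with $\tilde\Phi_0=\Xi/\|\Xi\|$ and $\tilde\Phi_T=\Psi_T$. It satisfies
\[ \partial_t\tilde\Phi=L_{n-1}\tilde\Phi+F_nD_n\Psi,\qquad n=n(t). \]

Suppose that $n\leq N-2$. We have $F_n=F_nP_{x_n}$. Write $P_{x_n}D_nP_{x_n}$ as a finite sum of maps $Q\otimes W$, with $Q$ acting on $\R^3$ at $x_n$ and $W$ on the neighbours of $x_n$ in $\Lambda_n$. By Lemma \ref{lem:basis}, each matrix $E_{c'}J_{n+1}E_cQ$ is a bounded combination of the nine matrices $E_{k'}J_{n+1}E_k$. The coefficients define a map $\tilde Q$, supported in $\{x_n,x_{n+1}\}$, with $F_nQ=\tilde QF_n$. Let $Y_n$ be the sum of the maps $\tilde Q\otimes W$. Then $F_nD_nP_{x_n}=Y_nF_n$. For $n\geq N-1$ put $Y_n=0$.

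Since $P_{x_n}\Psi_{s_n}=\Psi_{s_n}$ and $[P_{x_n},L_n]$ is bounded, we have $\|(1-P_{x_{n(t)}})\Psi_t\|\lesssim g$. So $\tilde\Phi$ solves \eqref{eq:front} with an error that is $O(g)$ while $n\leq N-2$, and $O(1)$ during a remaining time of at most $2g$. The propagator of \eqref{eq:front} is bounded, because $L_{n-1}$ is skew-symmetric and $Y_n$ is bounded. The lemma follows.
\end{proof}

We denote the propagator of \eqref{eq:front} by $\V$. Formula \eqref{id:Duhamel} holds for $\Phi$, $\V$ and $\mathcal G$, with any map $Z$. The bound \eqref{in:vacuum} holds for $\Phi$ at all sites $z\notin\gamma$, with the same proof. Indeed, away from $x_0,\dots,x_{n(t)}$ the generator does not couple these sites to $\gamma$.

We end this section with the main property of these solutions.

\begin{theorem}\label{th:lower}\sl
For $N$ sufficiently large, $\|\E\Phi_T\|\eqsim1$.
\end{theorem}

\section{The lower bound for $\E\Phi_T$}\label{sec:lower}
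The upper bound in Theorem \ref{th:lower} is clear. For the lower bound we use that the string is locally the only vector fixed by the projections $\Pi_I$.

Let $\omega(W)=\langle\Xi,W\Xi\rangle/\|\Xi\|^2$. For $1\leq r<\min(j,N-j)$, let $\mathcal Q_{j,r}$ be the cube $x_j+[-r,r]^d$. Define the orthogonal projection
\[ \Pi_{j,r}=\Pi_{\mathcal Q_{j,r}\cap\gamma}\prod_{z\in\mathcal Q_{j,r}\setminus\gamma}(1-P_z). \]
It fixes $\Xi$.

\begin{lemma}\label{lem:mixing}\sl
There is $\theta\in(0,1)$, depending only on $K$, such that
\[ \|\Pi_{j,r}W\Pi_{j,r}-\omega(W)\Pi_{j,r}\|\lesssim\theta^{r-r'}\|W\| \]
for every map $W$ supported in $\mathcal Q_{j,r'}$ with $1\leq r'\leq r$.
\end{lemma}

For constant couplings this is essentially contained in \cite{FNW}. We prove it at the end of the section.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $s$ and $s'$ be typical. Primes will denote the objects associated with $s'$. Put $G(t)=\langle\Phi_t,\Phi'_t\rangle$ and $\Theta=1+\Delta+\Delta'$. We claim that there is a real function $\beta$ such that
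\begin{equation}\label{eq:overlap}
\int_0^T|\partial_tG-\beta G|\,\dd t=O_*(N^{-1/2}),\qquad|\beta(t)|\lesssim\Theta^2.
\end{equation}
Assume this for the moment. Since $G(0)=1$ and $e^{C\Theta^2}=N^{o(1)}$, it gives $G(T)\geq e^{-C\Theta^2}-o(1)$. Also, $G$ is bounded for all $s$ and $s'$. Taking $s$ and $s'$ independent, we get
\[ \|\E\Phi_T\|^2=\E\,G(T)\geq\E\,e^{-C\Theta^2}-o(1). \]
By \eqref{in:DKW}, the last expectation is bounded below. So it suffices to prove \eqref{eq:overlap}.

Fix $t$, and suppose that $n=n(t)\geq n'=n'(t)$; the other case is symmetric. By skew-symmetry,
\begin{equation}\label{id:dG}
\partial_tG=\langle\Phi,(Y_n^*+Y_{n'})\Phi'\rangle-\sum_{n'\leq j<n}\langle\Phi,D_j\Phi'\rangle.
\end{equation}
From the definition of $\Delta$ we obtain, for $n'\leq j\leq n$,
\begin{equation}\label{in:times}
n-n'\lesssim\Theta N^{1/2},\qquad0\leq t-s_j\lesssim\Theta N^{-1/2},\qquad t-s_j'\leq g.
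\end{equation}
Let $r=\lceil\log^2N\rceil$. The times at which $n$ or $n'$ is within $10r$ of $0$ or $N$ have measure $O_*(N^{-1})$. At those times $\partial_tG=O_*(N^{1/2})$, and we set $\beta=0$. From now on, $10r\leq n'\leq j\leq n\leq N-10r$.

\emph{Step 1: the solutions are locally close to the string.} Let $\Pi$ be either $\Pi_{j,r}$ or $\Pi_{j,3r}$. Up to the time $s_{j-5r}$, the generator does not touch $\mathcal Q_{j,3r}\cap\gamma$. At the other sites $z$ of this cube, $P_z\Phi$ is negligible by \eqref{in:vacuum}. Hence $(1-\Pi)\Phi_\tau$ is negligible for $\tau\leq s_{j-5r}$. By \eqref{id:Duhamel},
\begin{equation}\label{in:close}
\|(1-\Pi)\Phi_\tau\|=O_*\big((\tau-s_j)_++N^{-1}\big)\qquad\forall\tau\in[0,T],
\end{equation}
and likewise for $\Phi'$. Combining this for $\Pi_{j,3r}$ with \eqref{in:times} and Lemma \ref{lem:mixing}, we find
\begin{equation}\label{id:first}
\langle W\Phi_t,\Phi_t'\rangle=\omega(W)G(t)+O_*(N^{-1/2})\|W\|\qquad\text{if }\supp W\subset\mathcal Q_{j,2r}.
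\end{equation}
This handles the first term in \eqref{id:dG}. It does not handle the sum, which has about $N^{1/2}$ terms.

\emph{Step 2: the second-order expansion.} Let $n'\leq j<n$ and $Z=\Pi_{j,r}D_j(t)^*$. Since $D_j$ is skew-symmetric and $\mathcal H$ is real, $\omega(D_j)=0$. Hence $Z\Pi_{j,r}$ is negligible by Lemma \ref{lem:mixing}, and $Z\Phi_{s_j}=O_*(N^{-1})$ by \eqref{in:close}.

Put $W_\tau=[Z,\mathcal G(\tau)]$. This map has norm $O_*(1)$ and is supported in $\mathcal Q_{j,2r}$. Apply \eqref{id:Duhamel} first to $Z$ and then to $W_\tau$. Since $(t-s_j)^2=O_*(N^{-1})$, we get
\[ Z\Phi_t=\int_{s_j}^t\V(t,\tau)W_\tau\Phi_\tau\,\dd\tau+O_*(N^{-1})=\int_{s_j}^tW_\tau\Phi_t\,\dd\tau+O_*(N^{-1}). \]
By \eqref{in:times} and \eqref{in:close}, $(1-\Pi_{j,r})\Phi_t'=O_*(N^{-1})$. Using \eqref{id:first}, we conclude that
\begin{equation}\label{id:second}
\langle\Phi_t,D_j\Phi_t'\rangle=\langle Z\Phi_t,\Phi_t'\rangle+O_*(N^{-1})=G(t)\int_{s_j}^t\omega(W_\tau)\,\dd\tau+O_*(N^{-1}).
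\end{equation}

\emph{Step 3: the coefficient is bounded, with no logarithmic loss.} We have $\omega(W_\tau)=\sum_\lambda\big(\omega(Z\lambda)-\omega(\lambda Z)\big)$, where $\lambda$ runs over the terms of $\mathcal G(\tau)$ that meet $\mathcal Q_{j,r}$. Here $Y_{n(\tau)}$ counts as one term. Since $\Pi_{j,r}\Xi=\Xi$, the number $\omega(\lambda Z)$ is negligible and $\omega(Z\lambda)=\omega(D_j^*\lambda)$. If $\lambda$ is supported outside $\mathcal Q_{j,k}$, with $1\leq k\leq r$, then it commutes with $\Pi_{j,k}$. By Lemma \ref{lem:mixing},
\[ \omega(D_j^*\lambda)=\omega(\Pi_{j,k}D_j^*\Pi_{j,k}\lambda)=O(\theta^k). \]
Therefore $|\omega(W_\tau)|\lesssim1+\sum_kk^{d-1}\theta^k\lesssim1$.

Now set
\[ \beta(t)=\omega(Y_n)+\omega(Y_{n'})-\sum_{n'\leq j<n}\int_{s_j}^t\omega(W_\tau)\,\dd\tau, \]
where $W_\tau$ depends on $j$ and $t$ as above. By \eqref{in:times}, $|\beta|\lesssim\Theta^2$. By \eqref{id:dG}, \eqref{id:first} and \eqref{id:second}, $\partial_tG=\beta G+O_*(N^{-1/2})$. This proves \eqref{eq:overlap}.
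\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mixing}]
We may assume that $k=r-r'$ is large. After compressing $W$, we may also assume that it acts on the factors $\R^3$ of the sites in $\mathcal Q_{j,r'}\cap\gamma$. Let $I=\mathcal Q_{j,r}\cap\gamma$. Factor $A_I=A_+A_0A_-$, where $A_\pm$ are the products over the $k$ outer sites on each side. Define linear maps on $\C^{3\times3}$ by
\[ \mathbb T_\pm\rho=\sum_cA_\pm(c)\rho A_\pm(c)^\T,\qquad\mathbb T_W\rho=\sum_{c,c'}W(c,c')A_0(c)\rho A_0(c')^\T. \]
The linear map $\rho\mapsto A\rho A'^\T$ has trace $\tr A\tr A'$. Hence $\langle\psi_Q,W\psi_{Q'}\rangle$ is the trace of the linear map $\rho\mapsto Q(\mathbb T_+\mathbb T_W\mathbb T_-\rho)Q'^\T$.

Divide the outer sites into blocks of two or three. By Lemma \ref{lem:basis}, the matrices $A$ of each block satisfy $\sum_A|v^*Aw|^2\eqsim|v|^2|w|^2$ for $v,w\in\C^3$. So the corresponding factor of $\mathbb T_\pm$, and its adjoint, send every $\rho\geq0$ to a matrix comparable to $(\tr\rho)\Id$. By Birkhoff's theorem \cite{Bi}, such a factor contracts Hilbert's projective metric on the positive cone by a fixed ratio less than one. Thus, after multiplying $A_\pm$ by positive constants,
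\[ \mathbb T_\pm\rho=\tr(\alpha_\pm\rho)\,\varrho_\pm+O(\theta^k|\rho|),\qquad\alpha_\pm\eqsim\Id,\quad\varrho_\pm\eqsim\Id. \]
This holds first for $\rho\geq0$, and then for all $\rho$ by linearity.

Normalize $\sum_c|A_0(c)|^2=1$, so that $\|\mathbb T_W\|\lesssim\|W\|$. We obtain
\[ \langle\psi_Q,W\psi_{Q'}\rangle=\tr(\alpha_-Q\varrho_+Q'^\T)\,\tr(\alpha_+\mathbb T_W\varrho_-)+O(\theta^k\|W\||Q||Q'|). \]
For $W=\Id$ the second trace is comparable to $1$, and so $\|\psi_Q\|\eqsim|Q|$. Comparing the two cases, we see that $\Pi_{j,r}W\Pi_{j,r}$ is within $O(\theta^k\|W\|)$ of a multiple of $\Pi_{j,r}$. Testing on $\Xi$ identifies the multiple.
\end{proof}

\section{The initial-to-final-state map}\label{sec:map}

\subsection{An expansion over paths}
The following identity is a form of the expansion in \cite{CL}.

\begin{proposition}\label{prop:paths}\sl
We have
\[ P_y\,\U_T\sigma_0^3=m(x,y)\sum_\gamma\frac{T^M}{M!}\,P_y\,\E\Psi_T^\gamma, \]
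where $\gamma$ runs over the self-avoiding paths in $\Lambda$ from $x$ to $y$, and $M$ is the length of $\gamma$.
\end{proposition}

\begin{proof}
Let $\Omega\subset\Lambda$ contain $0$ and a site $z\neq0$. The vector $\U^{\Omega\setminus\{z\}}(t,0)\sigma_0^3$ is trivial at $z$. Hence Duhamel's formula gives
\[ P_z\,\U^\Omega(t,0)\sigma_0^3=\sum_{z'}\int_0^tP_z\,\U^\Omega(t,\tau)\,\ell_{\{z',z\}}\,P_{z'}\,\U^{\Omega\setminus\{z\}}(\tau,0)\sigma_0^3\,\dd\tau, \]
where $z'$ runs over the neighbours of $z$ in $\Omega$. The factor $P_{z'}$ can be inserted or removed freely, because $\ell_{\{z',z\}}$ annihilates the vectors that are trivial at both sites. Start from $\Omega=\Lambda$ and $z=y$, and iterate until $z'=0$. The simplex of times has volume $T^M/M!$, and the normalizing factors in the jumps multiply to $1/m(x,y)$.
\end{proof}

\subsection{The trail of a path}
We next show that the final state remembers what the path left behind at time $t$.

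\begin{lemma}\label{lem:trail}\sl
Let $\gamma$ have no step in the direction $-e_1$, and let $M-N$ be fixed. Let $s$ be typical and $N^{-1/6}\leq t\leq T-N^{-1/6}$. Let $Z$ be supported in the layers within distance $10$ of $Nt/T$, and of one of the following types:
\begin{enumerate}
\item[(a)] $Z=P_z$ with $z\notin\gamma$;
\item[(b)] $Z=1-P_z$ with $z\in\gamma$;
\item[(c)] $Z=1-\Pi_I$, where $\gamma$ is straight and $I\subset\gamma$ is an interval.
\end{enumerate}
Then $\|Z\,\U(t,T)\Psi_T^\gamma\|\lesssim N^{-1/3}$, with a constant that also depends on $M-N$.
\end{lemma}

\begin{proof}
Put $t_\pm=t\pm N^{-1/3}$. Since $s$ is typical, $y_{n(\tau)}$ is at least $cN^{2/3}$ layers behind $\supp Z$ for $\tau\leq t_-$, and at least $cN^{2/3}$ layers ahead of it for $\tau\geq t_+$. We first show that
\begin{equation}\label{in:written}
\|Z\Psi_{t_+}\|\lesssim N^{-1/3}.
\end{equation}
In case (a), $Z\Psi_{t_-}$ is negligible by \eqref{in:vacuum}, and \eqref{id:Duhamel} gives \eqref{in:written}.

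In cases (b) and (c), write $\supp Z=\{y_{a+1},\dots,y_{a'-1}\}$. Between $s_a$ and $s_{a'}$, the generator differs by a bounded map from $L_{a-1}$, which commutes with the jumps in that period. Hence
\[ \Psi_{s_{a'}}=\ell^\gamma_{a'}\cdots\ell^\gamma_{a+1}X+O(g), \]
with $X$ trivial at $y_{a+1},\dots,y_{a'}$. The first summand is annihilated by $Z$. This follows from \eqref{id:step}, which holds with $J^\T$ in place of $J$ when a bond is crossed in the opposite direction. Now \eqref{id:Duhamel}, with $t_0=s_{a'}$, gives \eqref{in:written}.

Let $\Omega$ be the $N^{1/2}$-neighbourhood of $\supp Z$, and put $Z(\tau)=\U^\Omega(\tau,t_+)Z\,\U^\Omega(t_+,\tau)$. This map commutes with the jumps after $t_+$. Between those jumps,
\[ \partial_\tau\big(Z(\tau)\Psi_\tau\big)=L_{n(\tau)}Z(\tau)\Psi_\tau-[L_{n(\tau)}-L^\Omega,Z(\tau)]\Psi_\tau. \]
Only the bonds that leave $\Omega$ contribute to the commutator, so it is negligible by \eqref{in:LR}. Lemma \ref{lem:bounded} and \eqref{in:written} give $\|Z(T)\Psi_T\|\lesssim N^{-1/3}$.

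By \eqref{in:LR} again, $Z(T)$ differs negligibly from $\U(T,t_+)Z\,\U(t_+,T)$. Since $[Z,L]$ is bounded, the latter differs from $\U(T,t)Z\,\U(t,T)$ by $O(N^{-1/3})$. This ends the proof.
\end{proof}

\subsection{The asymptotics of the tail}
For $d\geq2$, the triangle inequality bounds the paths that leave the line by a quantity of the same order as the straight path. They are in fact of lower order, because distinct trails are almost orthogonal.

\begin{proposition}\label{prop:straight}\sl
Let $\Psi$ and $\Phi$ be the solutions of the straight path. Then
\[ \mu(x,y)^{-1}P_y\,\U_T\sigma_0^3=\E\Psi_T+o(1)=\E\Phi_T+o(1). \]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:front}, it suffices to show that the other paths contribute $o(\mu)$ in Proposition \ref{prop:paths}. A path with $q$ steps in the direction $-e_1$ and $p$ transversal steps has length $M=N+2q+p$. There are at most $(2d)^pM!/((N+q)!\,q!\,p!)$ such paths. By Lemma \ref{lem:bounded}, together they contribute at most
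\[ C\mu(x,y)\,\frac{(C/N)^q}{q!}\,\frac{C^p}{p!}. \]
The sum over $q\geq1$ and $p\geq0$ is $O(\mu/N)$. By dominated convergence, it remains to treat $q=0$ and a fixed $p\geq1$. There are $O(N^p)$ such paths, and we must prove that
\[ \Big\|\sum_\gamma\E\Psi^\gamma_T\Big\|^2=\sum_{\gamma,\gamma'}\E\big\langle\Psi_T^\gamma(s),\Psi_T^{\gamma'}(s')\big\rangle=o(N^{2p}), \]
where $s$ and $s'$ are independent.

Let $i$ be the layer of the first transversal step of $\gamma$, and let $t=iT/N$. For all but $o(N^{2p})$ pairs, $t$ is in the range of Lemma \ref{lem:trail} and $\gamma'$ has no transversal step in the layer $i$. Then $\gamma$ has at least two sites in that layer, while $\gamma'$ has only one. Choose there a site $z\in\gamma\setminus\gamma'$. For typical $s$ and $s'$, Lemma \ref{lem:trail} gives
\[ (1-P_z)\,\U(t,T)\Psi_T^\gamma=o(1),\qquad P_z\,\U(t,T)\Psi_T^{\gamma'}=o(1). \]
Since $\U(t,T)$ is orthogonal, the inner product is $o(1)$. The remaining pairs and the atypical times are handled by Lemma \ref{lem:bounded}.
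\end{proof}

Theorem \ref{th:tail} follows from Proposition \ref{prop:straight} and Theorem \ref{th:lower}.

Moreover, fix $t\in(0,T)$, and let $I$ be an interval of the straight path within distance $10$ of the layer $Nt/T$. Proposition \ref{prop:straight} and Lemma \ref{lem:trail} give
\begin{equation}\label{id:tape}
\big\|(1-\Pi_I)\,\U(t,T)P_y\,\U_T\sigma_x^3\big\|=o\big(\mu(x,y)\big).
\end{equation}
The projections $\Pi_I$ do not change when a coupling is multiplied by a non-zero scalar. To find these scalars, we use that the last bond is crossed at a time very close to $T$.

\begin{proposition}\label{prop:last}\sl
Let $y'=y-e_1$. Then
\[ P_y\,\U_T\sigma_x^3=\frac TN\,\ell_{(y',y)}P_{y'}\,\U_T\sigma_x^3+o\big(\mu(x,y)\big). \]
\end{proposition}

\begin{proof}
Let $\Phi'$ be the solution of \eqref{eq:front} for the straight path from $x$ to $y'$. By Proposition \ref{prop:straight}, and since $m(x,y')\eqsim m(x,y)$, it suffices to prove that
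\begin{equation}\label{id:last}
m(x,y)\,\E\Phi_T=m(x,y')\,\ell_N\E\Phi_T'+o\big(m(x,y)\big).
\end{equation}
Put $t_0=T-N^{-3/4}$ and $k=N-n(t_0)$. For $N$ points, $k$ is binomial with mean $N^{1/4}/T$. The law of the set of points in $(0,t_0]$ for $N-1$ points has density $k/\E k$ with respect to the same law for $N$ points. This density tends to $1$ in $L^1$. Hence we can couple the two samples so that, with probability $1-o(1)$, they agree in $(0,t_0]$ and $k\eqsim N^{1/4}$. We work on that event.

Up to the time $t_0$, the two generators differ only by the terms that touch $x_N$ and not $x_{N-1}$. By \eqref{in:vacuum}, these terms act negligibly on $\Phi'$. In the same period $\ell_N$ commutes with the generator of $\Phi$, and at time $0$ we have $m(x,y')\ell_N\Phi_0'=m(x,y)\Phi_0$. So the same identity holds at time $t_0$, up to $o(m(x,y))$.

After $t_0$, both generators differ from $L$ by a map of norm $O(k)$. Thus $\Phi_T=\U(T,t_0)\Phi_{t_0}+O(N^{-1/2})$, and likewise for $\Phi'$. Since $[\ell_N,\U(T,t_0)]=O(N^{-3/4})$, we obtain \eqref{id:last}.
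\end{proof}

\section{Proof of uniqueness}\label{sec:uniqueness}
We return to the infinite lattice. The results above apply to every line in every coordinate direction. We first show that a string determines its couplings up to scalars, in a Lipschitz way.

\begin{lemma}\label{lem:shape}\sl
Let $I'$ consist of seven consecutive sites of a line, let $I$ be the three middle ones, and let $b$ be the first bond of $I$. Let $J$ and $\tilde J$ be two families of couplings which, together with their inverses, are bounded by $K$. If $\Pi_{I'}[J]X=X$, then
\[ \dist\big(J_b\tilde J_b^{-1},\R\,\Id\big)\,\|X\|\lesssim\|(1-\Pi_I[\tilde J])X\|. \]
\end{lemma}

\begin{proof}
Assume that $\|X\|=1$, and let $\eta=\|(1-\Pi_I[\tilde J])X\|$. Let $b'$ be the second bond of $I$. For orthonormal $\nu,v\in\R^3$, put $w=\tilde J_b^\T\nu$ and $w'=\tilde J_{b'}\nu$. The range of $\tilde J_bE(w)$ is $\nu^\perp$, and $E(v)$ sends $\nu^\perp$ into $\R\nu$. Hence
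\[ E(w')\tilde J_{b'}E(v)\tilde J_bE(w)=0. \]
This means that the vector $f=w\otimes v\otimes w'$, placed on $I$, is orthogonal to the range of $\Pi_I[\tilde J]$. So the contraction of $X$ with $f$ has norm $O(\eta)$.

Let $F=E(w')J_{b'}E(v)J_bE(w)$. The contraction with $f$ of a vector $\psi_Q$ on $I'$ has coefficients $\tr(QA_+FA_-)$. By Lemma \ref{lem:basis}, $A_+$ and $A_-$ run through well-conditioned bases of $\R^{3\times3}$. So this contraction has norm $\gtrsim|F||Q|\gtrsim|F|\|\psi_Q\|$. It follows that $|F|\lesssim\eta$.

Put $S=J_b\tilde J_b^{-1}$. Fix a unit vector $v'\perp\nu$, and let $a=Sv'$. Since $\tilde J_b^{-1}v'\perp w$, we have $a=J_bE(w)u$ for some $u$ with $|u|\lesssim1$. The bound $|Fu|\lesssim\eta$ shows that $a\times v$ is within $O(\eta)$ of the line $\R J_{b'}^{-1}w'$, which does not depend on $v$. For an orthonormal basis $v_1,v_2$ of $\nu^\perp$ we deduce that
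\[ |a\cdot\nu|\,|a|=|(a\times v_1)\times(a\times v_2)|\lesssim\eta. \]
Hence $|\nu\cdot Sv'|\lesssim\eta$ for all orthonormal $\nu$ and $v'$. The pairs $e_i,e_j$ control the off-diagonal entries of $S$, and the pairs $(e_i\pm e_j)/\sqrt2$ control the differences of its diagonal entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hardy}]
For $j\in\{1,2\}$, let $\mathcal R^j(t)$ be the evolution from $T$ to $t$ under the field $B^j$ alone. It is given by uniformly Lipschitz rotations $R_x^j(t)$, with $R_x^j(T)=\Id$. The maps $\mathcal W^j(t)=\mathcal R^j(t)^{-1}\U^j(t,T)$ are generated by the Hamiltonian with no field and couplings
\[ J^j_{(x,y)}(t)=R^j_y(t)^\T J^j_{(x,y)}R^j_x(t). \]
Since $E(Rv)=RE(v)R^\T$ for $R\in\mathrm{SO}(3)$, we have $\mathcal R^j(t)^{-1}\Pi_I[J^j]\mathcal R^j(t)=\Pi_I[J^j(t)]$. Our goal is to prove that the bounded function
\[ e(t)=\sup_b|J^1_b(t)-J^2_b(t)| \]
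vanishes.

Fix $t\in(0,T)$ and a bond $b=(z,z+e_k)$, and let $I\subset I'$ be as in Lemma \ref{lem:shape}. Choose $x=z-\lfloor Nt/T\rfloor e_k$ and $y=x+Ne_k$. Let $X_N$ be the vector $P_y\U^1_T\sigma_x^3$ divided by its norm. By Theorem \ref{th:tail} and \eqref{cond:Hardy}, that norm is comparable to both $\mu_1(x,y)$ and $\mu_2(x,y)$. Hence \eqref{id:tape}, applied to each Hamiltonian, and \eqref{cond:Hardy} give
\begin{equation}\label{lim:two}
\big(1-\Pi_{I'}[J^1(t)]\big)\mathcal W^1(t)X_N\to0,\qquad Z\,\mathcal W^2(t)X_N\to0,
\end{equation}
where $Z=1-\Pi_I[J^2(t)]$.

The generators of $\mathcal W^1$ and $\mathcal W^2$ differ at time $\tau$ by bond terms of norm $O(e(\tau))$. The bound \eqref{in:LR} applies to both, so Duhamel's formula gives
\[ \big\|\mathcal W^1(t)^{-1}Z\,\mathcal W^1(t)-\mathcal W^2(t)^{-1}Z\,\mathcal W^2(t)\big\|\lesssim\int_t^Te(\tau)\sum_{b'}\exp\big(-\dist(b',I)\big)\,\dd\tau\lesssim\int_t^Te. \]
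By the second limit in \eqref{lim:two}, $\limsup\|Z\mathcal W^1(t)X_N\|\lesssim\int_t^Te$. Apply Lemma \ref{lem:shape} to $\Pi_{I'}[J^1(t)]\mathcal W^1(t)X_N$, and use the first limit. We obtain
\begin{equation}\label{in:Volterra}
\dist\big(J^1_b(t)J^2_b(t)^{-1},\R\,\Id\big)\lesssim\int_t^Te(\tau)\,\dd\tau,
\end{equation}
with a constant independent of $b$ and $t$.

Letting $t\to T$, we find that $J_b^2=\kappa J_b^1$ for a real number $\kappa=\kappa_b$. Now take $y=z+e_k$ and $x=y-Ne_k$, and apply Proposition \ref{prop:last} to both Hamiltonians. Together with \eqref{cond:Hardy}, at the pairs $(x,y)$ and $(x,z)$, it gives
\[ (1-\kappa)P_y\,\U_T^1\sigma_x^3=o\big(\mu_1(x,y)\big). \]
By Theorem \ref{th:tail}, $\kappa=1$. Thus $J^1=J^2$.

Consequently, the matrix $S=J_b^1(t)J_b^2(t)^{-1}$ has determinant $1$. Let $\eta=|S-\lambda\Id|$ be its distance to $\R\,\Id$. Since $S$ is bounded, $|\lambda^3-1|\lesssim\eta$, and so $|S-\Id|\lesssim\eta$. Therefore \eqref{in:Volterra} yields
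\[ e(t)\lesssim\int_t^Te(\tau)\,\dd\tau, \]
and $e=0$ by Gronwall's inequality.

Hence $\mathcal W^1=\mathcal W^2$, that is, $\U^1(t,T)=\mathcal R(t)\U^2(t,T)$ with $\mathcal R=\mathcal R^1(\mathcal R^2)^{-1}$. The identities $J^1_b(t)=J^2_b(t)$ say exactly that $\mathcal R(t)$ is a symmetry of $J=J^1$.

Finally, suppose that $J_b$ has distinct singular values for a bond $b=(x,y)$. Then $R_x(t)$ commutes with $J_b^\T J_b$, so it belongs to a finite group. By continuity, $R_x(t)=\Id$. The relation $R_yJ_{(x,y)}=J_{(x,y)}R_x$, valid on every bond, carries this to all the sites. So $\mathcal R^1=\mathcal R^2$, and $B^1=B^2$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniqueness}]
Apply Theorem \ref{th:Hardy}. At $t=0$ it gives $\mathcal R(0)=\Id$, because $\U^j(0,T)$ is the inverse of $\U^j_T$. Then $\U_t^1=\U^1(t,T)\U_T^1=\mathcal R(t)\U_t^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
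Suppose that the statement fails for some $X$ and $\varepsilon$. Then there is a sequence of pairs in $\mathcal K$ that violate the conclusion and satisfy the hypothesis with $F\nearrow\Z^d$ and $\delta\to0$. Pass to a subsequence along which every $J^j_b$ converges and every $B^j_x$ converges weak-$*$ in $L^\infty(0,T)$. The limits define two Hamiltonians in $\mathcal K$.

In each finite box the propagators converge uniformly in $t$, by the Arzel\`a--Ascoli theorem and uniqueness for linear differential equations. By the Lieb--Robinson bound, the evolution of a local observable is approximated by its evolution in a large box, uniformly in $\mathcal K$ and in $t$. So the evolutions of local observables converge uniformly in $t$.

The two limit Hamiltonians therefore satisfy $\U^1_T\sigma^3_x=\U_T^2\sigma_x^3$ for all $x$, while $\sup_t\|(\U^1_t-\U^2_t)X\|\geq\varepsilon$. This contradicts Theorem \ref{th:Hardy}.
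\end{proof}

\begin{thebibliography}{99}

\bibitem{BLMT} A. Bakshi, A. Liu, A. Moitra and E. Tang, Structure learning of Hamiltonians from real-time evolution, arXiv:2405.00082.

\bibitem{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, \emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem{CCPZ} M. Ca\~nizares, P. Caro, I. Parissis and T. Zacharopoulos, The initial-to-final-state inverse problem with time-independent potentials, arXiv:2503.06205.

\bibitem{CCPZ2} M. Ca\~nizares, P. Caro, I. Parissis and T. Zacharopoulos, The initial-to-final-state inverse problem with critically-singular potentials, arXiv:2602.12122.

\bibitem{CZ} M. Ca\~nizares and T. Zacharopoulos, Stability estimates for the initial-to-final-state inverse problem, arXiv:2609.00257.

\bibitem{CR} P. Caro and A. Ruiz, An inverse problem for data-driven prediction in quantum mechanics, \emph{J. Math. Phys.} 65 (2024).

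\bibitem{CR2} P. Caro and A. Ruiz, The initial-to-final-state inverse problem with unbounded potentials and Strichartz estimates, arXiv:2512.04796.

\bibitem{CCH} C. Cedillo Vayson de Pradenne, J. Cotler and H.-Y. Huang, Learning Hamiltonians at long times, arXiv:2606.05690.

\bibitem{CL} C.-F. Chen and A. Lucas, Operator growth bounds from graph theory, arXiv:1905.03682.

\bibitem{DKW} A. Dvoretzky, J. Kiefer and J. Wolfowitz, Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator, \emph{Ann. Math. Statist.} 27 (1956), 642--669.

\bibitem{FNW} M. Fannes, B. Nachtergaele and R. F. Werner, Finitely correlated states on quantum spin chains, \emph{Comm. Math. Phys.} 144 (1992), 443--490.

\bibitem{HL} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, \emph{Ann. of Math.} 171 (2010), 109--167.

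\bibitem{HTFS} H.-Y. Huang, Y. Tong, D. Fang and Y. Su, Learning many-body Hamiltonians with Heisenberg-limited scaling, arXiv:2210.03030.

\bibitem{JLMP} P. Jaming, Yu. Lyubarskii, E. Malinnikova and K.-M. Perfekt, Uniqueness for discrete Schr\"odinger evolutions, arXiv:1505.05398.

\bibitem{LR} E. H. Lieb and D. W. Robinson, The finite group velocity of quantum spin systems, \emph{Comm. Math. Phys.} 28 (1972), 251--257.

\bibitem{NSY} B. Nachtergaele, R. Sims and A. Young, Quasi-locality bounds for quantum lattice systems. I, \emph{J. Math. Phys.} 60 (2019), 061101.

\bibitem{Sh} N. Shiraishi, Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field, \emph{Europhys. Lett.} 128 (2019), 17002.

\bibitem{FMRW} D. Stilck Fran\c{c}a, T. M\"obus, C. Rouz\'e and A. H. Werner, Learning and certification of local time-dependent quantum dynamics and noise, arXiv:2510.08500.

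\end{thebibliography}

\end{document}
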